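\documentclass{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Measure, tilings, and dynamics of $S$-adic shifts: a short proof}
\author{Claude}
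\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short and self-contained proof of the theorem of Berth\'e, Steiner, and Thuswaldner on Rauzy fractals, tilings, and pure discrete spectrum of unimodular $S$-adic shifts. All eight assertions are obtained under the original hypotheses. The proof rests on one observation: the suitably normalized measure of the Rauzy fractal cannot decrease under desubstitution, and it is upper semicontinuous along returns of the directive sequence, so it is constant. This makes the representation map almost everywhere injective on each letter cylinder. The multiple tiling property then follows from the ergodicity of a toral translation, and it implies that the boundaries have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Rauzy~\cite{Rau82}, shifts generated by Pisot substitutions have been compared with toral translations by means of Rauzy fractals. Berth\'e, Steiner, and Thuswaldner carried this theory over to shifts generated by a sequence of substitutions. Their main theorem \cite[Theorem~3.1]{BST19} says that, under assumptions of recurrence and balance, the subtiles of the Rauzy fractal have null boundary and form a periodic multiple tiling. Coincidence conditions then turn the shift into a domain exchange or a toral translation.

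For a single substitution, one starts from an argument attributed to Host. The set equations give an inequality between the measures of the subtiles, the Perron--Frobenius theorem forces equality, and so the pieces do not overlap. See \cite{AI01,CS01,BK06,DP23,Mer22} for this argument and for the resulting domain exchanges and finite extensions of translations. For a sequence of substitutions, the set equations relate different fractals at different levels, and the inequality does not close up. The proof in~\cite{BST19} takes another route. It constructs a recurrent left eigenvector, proves a uniform repetitivity property of discrete hyperplanes, and counts the pieces that meet the boundary in order to show that the boundary is null. From this it obtains a multiple tiling of an auxiliary hyperplane, then disjointness in the set equations, then the measures of the subtiles, and at last the periodic multiple tiling.

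That proof is presented in the survey~\cite{Thu19}, and its results are used in \cite{BST23,ABM25}. Two other approaches concern sufficient conditions for pure discrete spectrum. Pytheas Fogg and No\^us~\cite{PN20} show without dual substitutions that their ``good'' directive sequences give tilings. Berth\'e, M\"ullner, Nagai, Steiner, and Thuswaldner~\cite{BMN26} use diffraction and blocks satisfying the super coincidence condition. Their proofs are short and allow non-unimodular matrices, but they bypass Rauzy fractals, and hence the geometric assertions considered here. According to \cite[Remark~1.1]{BMN26}, proofs of the substitutive and $S$-adic Pisot conjectures have recently been announced. We have not examined them and do not use them.

\subsection*{Main results}
We prove \cite[Theorem~3.1]{BST19} in full (Theorem~\ref{t:main}), and we derive its metric version \cite[Theorem~3.3]{BST19} (Theorem~\ref{t:metric}). The new step is Proposition~\ref{p:volume}, which makes Host's argument work for sequences. Divide the measure of each subtile of level~$n$ by the frequency of its letter. By the set equations, the largest of these ratios is non-decreasing in~$n$. When the directive sequence returns close to its beginning, the subtiles of level~$n$ lie in small neighborhoods of those of level~$0$, so the ratios cannot have grown. Hence they are all equal.

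The measures of the subtiles thus come first, and the original order of deduction is reversed. The null boundary, which is the hardest step of~\cite{BST19}, comes last and takes a few lines. We need no left eigenvector, no auxiliary tiling, no repetitivity of patches, and no count of boundary pieces.

\subsection*{Ideas taken from earlier work}
Besides Host's argument, we use from the substitutive theory the passage from disjoint pieces to almost everywhere injectivity, and the fact that ergodicity makes the cardinality of fibers constant. The representation map comes from the Gottschalk--Hedlund theorem~\cite{GH55}; compare \cite{BC19} and \cite[Section~3]{Mer22}. Several steps are streamlined from~\cite{BST19}. Lemmas~\ref{l:conditions} and~\ref{l:contraction} use the ideas of Lemmas~4.2 and~5.9 and Proposition~4.3 there, Lemma~\ref{l:semi} is a one-sided form of Proposition~5.12, and Proposition~\ref{p:gcc} follows the scheme of Proposition~7.9. All these steps are proved below. Apart from elementary topology and measure theory, the proof of Theorem~\ref{t:main} quotes only the existence of invariant measures and the Kronecker--Weyl theorem.

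\section{Basic definitions and notation}\label{s:def}

\subsection{Substitutions and $S$-adic shifts}
Let $\cA=\{1,\dots,d\}$ with $d\ge2$. For a word $v\in\cA^*$, we write $|v|$ for its length, $|v|_w$ for the number of occurrences of~$w$ in~$v$, and $\bl(v)=\tr{(|v|_1,\dots,|v|_d)}$. The notation $p\preceq v$ means that $p$ is a prefix of the finite or infinite word~$v$. We put $\be_i=\bl(i)$ and $\one=\tr{(1,\dots,1)}$, and $\|\cdot\|$ is the maximum norm.

A \emph{substitution} is a non-erasing endomorphism $\sigma$ of~$\cA^*$. Its incidence matrix $M_\sigma$ has the columns $\bl(\sigma(j))$, and $\sigma$ is \emph{unimodular} if $\det M_\sigma=\pm1$. For a \emph{directive sequence} $\bs=(\sigma_n)_{n\in\NN}$ of substitutions, let $\sigma_{[n,n')}=\sigma_n\cdots\sigma_{n'-1}$, with incidence matrix $M_{[n,n')}$. The sequence is \emph{primitive} if for each~$n$ some $M_{[n,n')}$ is positive. It is \emph{algebraically irreducible} if, for each~$n$ and all large~$n'$, the characteristic polynomial of $M_{[n,n')}$ is irreducible.

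The language $\cL^{(n)}$ consists of the factors of the words $\sigma_{[n,n')}(j)$, $n'\ge n$, $j\in\cA$. It is \emph{$C$-balanced} if $\|\bl(v)-\bl(v')\|\le C$ for all $v,v'\in\cL^{(n)}$ of equal length. Let $X_n\subset\cA^\NN$ be the set of infinite words whose factors lie in~$\cL^{(n)}$, and let $\Sigma$ be the shift map. The \emph{$S$-adic shift} is $(X,\Sigma)$ with $X=X_0$, and $[w]$ is the set of words of~$X$ that begin with~$w$. A \emph{limit word} is the first term of a sequence $(\omega^{(n)})_{n\in\NN}$ of infinite words with $\omega^{(n)}=\sigma_n(\omega^{(n+1)})$.

\subsection{Rauzy fractals and tilings}
Under our hypotheses, the cones $M_{[0,n)}\RR_+^d$ shrink to a ray $\RR_+\bu$, where $\bu$ is the vector of letter frequencies; see Section~\ref{s:freq}. Let $\pi$ be the projection along~$\bu$ onto~$\one^\bot$. The \emph{Rauzy fractal} $\cR$ is the union of the \emph{subtiles}
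\[
\cR(i)=\overline{\{\pi\,\bl(p):\ pi\text{ is a prefix of a limit word}\}}\qquad(i\in\cA).
\]
Put $\Lambda=\ZZ^d\cap\one^\bot$ and $\cC_\one=\{\bx+\cR(i):\bx\in\Lambda,\ i\in\cA\}$. Let $\lambda$ be the Lebesgue measure on~$\one^\bot$, scaled so that the torus $\one^\bot/\Lambda\simeq\TT^{d-1}$ has measure~$1$. The collection $\cC_\one$ is a \emph{multiple tiling} of degree $m\ge1$ if its members are compact and equal to the closure of their interior, and almost every point lies in exactly $m$ of them. It is a \emph{tiling} if $m=1$.

\subsection{Coincidences}
The \emph{strong coincidence condition} asks for an~$\ell$ with the following property: for all $j_1,j_2\in\cA$ there are prefixes $p_1i\preceq\sigma_{[0,\ell)}(j_1)$ and $p_2i\preceq\sigma_{[0,\ell)}(j_2)$ with $i\in\cA$ and $\bl(p_1)=\bl(p_2)$.

The \emph{discrete hyperplane} of level~$n$ and the \emph{dual substitution}~\cite{AI01} are given by
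\begin{align*}
\Gamma_n&=\big\{[\by,j]\in\ZZ^d\times\cA:\ 0\le\langle\one,M_{[0,n)}\by\rangle<|\sigma_{[0,n)}(j)|\big\},\\
E_1^*(\sigma_{[0,n)})[\bx,i]&=\big\{[M_{[0,n)}^{-1}(\bx+\bl(p)),j]:\ j\in\cA,\ pi\preceq\sigma_{[0,n)}(j)\big\}.
\end{align*}
The \emph{geometric coincidence condition} asks that, for each $\rho>0$ and all large~$n$, there be $i_n\in\cA$ and $\bz_n\in M_{[0,n)}^{-1}\one^\bot$ with\footnote{This is the form given in \cite[Proposition~7.9]{BST19}. Balls centered at points of~$\Gamma_n$ give the same condition, because $\Gamma_n$ and $M_{[0,n)}^{-1}\one^\bot$ lie within distance~$1$ of each other. Indeed, for $[\by,j]\in\Gamma_n$ the segment from $\by$ to $\by-\be_j$ meets the hyperplane, and for $\bz$ in the hyperplane each decreasing lattice path from $\lceil\bz\rceil$ to $\lceil\bz\rceil-\one$ contains such a segment.}
\begin{equation}\label{e:gcc}
\{[\by,j]\in\Gamma_n:\ \|\by-\bz_n\|\le\rho\}\subset E_1^*(\sigma_{[0,n)})[\zero,i_n].
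\end{equation}

\subsection{Natural codings and bounded remainder sets}
Suppose that $\cC_\one$ is a tiling, so that the subtiles partition a fundamental domain of~$\Lambda$ up to null sets. Let $T$ be a translation of $\one^\bot/\Lambda$ such that the map induced by~$T$ on~$\cR$ is a translation on each subtile. A word $\xi\in\cA^\NN$ is a \emph{natural coding} of~$T$ if, for some~$\bz$, we have $T^n\bz\in\cR(\xi_n)$ modulo~$\Lambda$ for all $n\in\NN$. A subset $Y$ of the torus is a \emph{bounded remainder set} if $\#\{n<t:T^n\bz\in Y\}-t\,\lambda(Y)$ is bounded uniformly in~$t$ and in almost all~$\bz$.

\section{Main results}

Both statements of this section are due to Berth\'e, Steiner, and Thuswaldner \cite[Theorems~3.1 and~3.3]{BST19}. The set of substitutions involved may be infinite.

\begin{theorem}\label{t:main}
Let $\bs$ be a primitive and algebraically irreducible sequence of unimodular substitutions over~$\cA$. Suppose that, for some $C>0$, every $\ell\in\NN$ admits an $n\ge1$ such that $(\sigma_n,\dots,\sigma_{n+\ell-1})=(\sigma_0,\dots,\sigma_{\ell-1})$ and $\cL^{(n+\ell)}$ is $C$-balanced. Then:
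\begin{enumerate}
\item[(i)] $(X,\Sigma)$ is minimal and has a unique invariant probability measure~$\mu$.
\item[(ii)] Each $\cR(i)$ is compact, is the closure of its interior, and satisfies $\lambda(\partial\cR(i))=0$.
\item[(iii)] $\cC_\one$ is a multiple tiling of~$\one^\bot$. A translation $T$ of $\TT^{d-1}$ is a factor of $(X,\Sigma,\mu)$ with finite fibers, and $(X,\Sigma,\mu)$ is not weakly mixing.
\item[(iv)] Under the strong coincidence condition, the subtiles are pairwise disjoint in measure, and $(X,\Sigma,\mu)$ is measurably conjugate to an exchange of domains on~$\cR$.
\item[(v)] $\cC_\one$ is a tiling if and only if the geometric coincidence condition holds.
\end{enumerate}
When $\cC_\one$ is a tiling, we have in addition:
\begin{enumerate}
\item[(vi)] $(X,\Sigma,\mu)$ is measurably conjugate to~$T$, and so has pure discrete spectrum.
\item[(vii)] Every word of $X$ is a natural coding of~$T$ for the partition $\{\cR(i):i\in\cA\}$.
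\item[(viii)] Each $\cR(i)$ is a bounded remainder set for~$T$.
\end{enumerate}
\end{theorem}

For the metric version, let $G$ be a strongly connected directed graph, finite or infinite, whose edges are labeled by unimodular substitutions over~$\cA$. Let $E_G$ be the shift of infinite walks in~$G$. Each walk defines a directive sequence.

\begin{theorem}\label{t:metric}
Let $\nu$ be an ergodic invariant probability measure on~$E_G$ that is positive on non-empty cylinders, and suppose that some finite walk has a positive incidence matrix. Suppose that the cocycle $\tr{M_{\sigma_0}}$ and its inverse are log-integrable, and that its Lyapunov exponents satisfy $\theta_1>0>\theta_2\ge\dots\ge\theta_d$. Then the conclusions of Theorem~\ref{t:main} hold for $\nu$-almost every walk.
\end{theorem}

\section{Convergence properties}\label{s:conv}

In this section we isolate what is used of the hypotheses, and we construct the invariant measure and the representation map.

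\subsection{Standing assumptions}
Up to the end of Section~\ref{s:proofmain}, $\bs$ is a sequence of unimodular substitutions for which there are a constant~$C$ and sequences $n_k,\ell_k\to\infty$ with the following properties. They are a weakening of Property PRICE of \cite[Definition~5.8]{BST19}.
\begin{itemize}
\item[(P)] $\bs$ is primitive, and $|\sigma_{[0,\ell_k)}(i)|\le C\,|\sigma_{[0,\ell_k)}(j)|$ for all $i,j\in\cA$ and all~$k$.
\item[(R)] $(\sigma_{n_k},\dots,\sigma_{n_k+\ell_k-1})=(\sigma_0,\dots,\sigma_{\ell_k-1})$ for all~$k$.
\item[(I)] For each $\bx\in\ZZ^d\setminus\{\zero\}$, the sequence $(\tr{M_{[0,n)}}\,\bx)_{n\in\NN}$ is unbounded.
\item[(C)] $\cL^{(n_k+\ell_k)}$ is $C$-balanced for all~$k$.
\end{itemize}

\begin{lemma}\label{l:conditions}
The hypotheses of Theorem~\ref{t:main} imply the standing assumptions.
\end{lemma}

\begin{proof}
Call $n$ a \emph{return} for~$\ell$ if it is as in the theorem. If $n$ is a return for~$\ell$ and $n'$ is a return for $n+\ell$, then $n'+n$ is a return for~$\ell$. So each $\ell$ has arbitrarily large returns. Let $B=M_{[0,h)}$ be positive. The returns for~$h$ give $\ell_k\to\infty$ with $M_{[0,\ell_k)}=M_{[0,\ell_k-h)}B$, and the ratio of two column sums of such a product is at most the largest entry of~$B$. Let $n_k\ge k$ be a return for~$\ell_k$. After enlarging~$C$, we have (P), (R), and~(C).

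If the integer vectors $\tr{M_{[0,n)}}\,\bx\ne\zero$ were bounded, then one of them, say of index~$n$, would be repeated infinitely often. Thus $M_{[n,n')}$ would have the eigenvalue~$1$ for infinitely many~$n'$, contrary to algebraic irreducibility.
\end{proof}

\subsection{Minimality, frequencies, and unique ergodicity}\label{s:freq}
We recall the usual consequences of primitivity; cf.\ \cite[Section~5]{BD14}. For fixed~$n$, the matrices $M_{[n,n')}$ are eventually positive, and the lengths of the blocks $\sigma_{[n,n')}(j)$ tend to infinity. A given word of $\cL^{(n)}$ occurs in all these blocks once $n'$ is large, and every long enough word of $\cL^{(n)}$ contains such a block. Hence $X_n$ is minimal, and $\cL^{(n)}$ is the set of factors of each of its elements. By compactness, there are letters $i_n$ with $i_n\preceq\sigma_n(i_{n+1})$ for all~$n$, so limit words exist. For any limit word we have $\omega^{(n)}\in X_n$. We fix one limit word $\omega=\omega^{(0)}$, together with the words~$\omega^{(n)}$.

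\begin{lemma}\label{l:freq}
Each $\omega^{(n)}$ has a positive letter frequency vector $\bu_n=(u_n(i))_{i\in\cA}$, and $\|\bl(v)-|v|\,\bu_n\|$ is bounded for $v\in\cL^{(n)}$. If $\cL^{(n)}$ is $C$-balanced, then $C$ is a bound.
\end{lemma}

\begin{proof}
Let $\cL^{(n)}$ be $C$-balanced. Take an invariant probability measure on~$X_n$, and let $\bu_n$ list the measures of the letter cylinders. For $\xi\in X_n$, the vector $\bl(\xi_0\cdots\xi_{|v|-1})$ is within~$C$ of $\bl(v)$, and so is its mean $|v|\,\bu_n$.

For arbitrary~$n$, choose $n'$ such that $\cL^{(n')}$ is $C$-balanced and $M_{[n,n')}$ is positive. Up to a prefix and a suffix of bounded length, each $v\in\cL^{(n)}$ is the image of a word of $\cL^{(n')}$ under $\sigma_{[n,n')}$. So $\bl(v)$ stays at bounded distance from the line spanned by the positive vector $M_{[n,n')}\bu_{n'}$, and we normalize this vector to get~$\bu_n$. In both cases, the bound shows that $\bu_n$ is the frequency vector of~$\omega^{(n)}$.
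\end{proof}

Since $\omega^{(n)}=\sigma_{[n,n')}(\omega^{(n')})$, the vector $M_{[n,n')}\bu_{n'}$ is a multiple of~$\bu_n$ for all $n\le n'$. Put $\bu=\bu_0$. The columns of $M_{[0,n)}$ grow and stay at bounded distance from $\RR\bu$, so the cones $M_{[0,n)}\RR_+^d$ shrink to $\RR_+\bu$. We write
\[
\pi_n\bx=\bx-\langle\one,\bx\rangle\,\bu_n,\qquad Q_n=\pi M_{[0,n)},\qquad \kappa_n=\langle\one,M_{[0,n)}\bu_n\rangle^{-1}.
\]
Then $\pi_0=\pi$, $\kappa_n\to0$, and $\kappa_n\bu_n=M_{[0,n)}^{-1}\bu$. The kernel of $Q_n$ is $\RR\bu_n$, so $Q_n\pi_n=Q_n$. Moreover,
\begin{equation}\label{e:jac}
\lambda(Q_nY)=\kappa_n\,\lambda(Y)\qquad\text{for measurable }Y\subset\one^\bot.
\end{equation}
Indeed, complete a basis of $\one^\bot$ by $\bu_n$ in the source and by~$\bu$ in the target. The two bases of $\RR^d$ have the same determinant. In these bases, the unimodular map $M_{[0,n)}$ is block triangular, with diagonal blocks $Q_n|_{\one^\bot}$ and~$\kappa_n^{-1}$.

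\begin{lemma}\label{l:ue}
The shift $(X,\Sigma)$ has a unique invariant probability measure~$\mu$. For each non-empty word~$w$,
\[
\mu[w]=\lim_{n\to\infty}f_n(w),\qquad\text{where}\quad f_n(w)=\sum_{j\in\cA}|\sigma_{[0,n)}(j)|_w\,\kappa_nu_n(j).
\]
In particular, $\mu[i]=u_0(i)$ for $i\in\cA$.
\end{lemma}

\begin{proof}
Fix $n$ and~$w$. Up to ends of bounded length, a factor of $\omega$ of length~$t$ equals $\sigma_{[0,n)}(v)$ with $v\in\cL^{(n)}$, and Lemma~\ref{l:freq} gives $\bl(v)=t\kappa_n\bu_n+O(1)$. So $tf_n(w)+O(1)$ occurrences of~$w$ lie inside the blocks $\sigma_{[0,n)}(j)$, and at most $t\kappa_n|w|+O(1)$ do not. Integrating and letting $t\to\infty$, we get $f_n(w)\le\mu[w]\le f_n(w)+\kappa_n|w|$ for every invariant probability measure~$\mu$. Now let $n\to\infty$.
\end{proof}

\subsection{Representation map and strong convergence}
The next lemma is a case of the Gottschalk--Hedlund theorem, with its usual proof.

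\begin{lemma}\label{l:phi}
There is a continuous map $\varphi:X\to\one^\bot$ with $\varphi(\omega)=\zero$ and
\begin{equation}\label{e:cob}
\varphi(\Sigma\xi)=\varphi(\xi)+\pi\,\be_{\xi_0}\qquad(\xi\in X).
\end{equation}
\end{lemma}

\begin{proof}
The orbit of $(\omega,\zero)$ under $(\xi,\by)\mapsto(\Sigma\xi,\by+\pi\be_{\xi_0})$ is bounded by Lemma~\ref{l:freq}. So this map has a minimal non-empty compact forward invariant set~$Z$, and $Z$ projects onto~$X$. If $Z$ contains $(\xi,\by)$ and $(\xi,\by+\ba)$, then $Z$ meets its translate by~$\ba$. By minimality it is contained in this translate, and compactness gives $\ba=\zero$. Thus $Z$ is the graph of a map satisfying~\eqref{e:cob}, which is continuous since $Z$ is compact. Subtract its value at~$\omega$.
\end{proof}

\begin{lemma}\label{l:contraction}
The coordinates of $\bu$ are rationally independent, and
\[
\varepsilon_n:=\sup\{\|Q_n\bl(v)\|:\ v\in\cL^{(n)}\}\longrightarrow0.
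\]
\end{lemma}

\begin{proof}
If $\bx\in\ZZ^d$ is orthogonal to~$\bu$, then $\langle\tr{M_{[0,n)}}\,\bx,\be_j\rangle=\langle\bx,\pi\,\bl(\sigma_{[0,n)}(j))\rangle$ is bounded by Lemma~\ref{l:freq}. So $\bx=\zero$ by~(I).

Call a word $v$ with first letter~$i$ a \emph{loop of level~$n$} if $vi\in\cL^{(n)}$. An occurrence of $vi$ in $\omega^{(n)}$ and \eqref{e:cob} show that $Q_n\bl(v)=\varphi(\xi')-\varphi(\xi)$ for two shifts $\xi,\xi'$ of~$\omega$ that both begin with $\sigma_{[0,n)}(i)$. As $\varphi$ is uniformly continuous, the supremum $\delta_n$ of $\|Q_n\bl(v)\|$ over the loops of level~$n$ tends to~$0$.

There are arbitrarily long words $v$ with $v\omega_0\preceq\omega$. Their vectors $\bl(v)$ therefore span a rational subspace containing~$\bu$, which must be~$\RR^d$. Choose $d$ of these words that give a basis. The corresponding words $v\omega_0$ are prefixes of a single word $\sigma_{[0,\ell)}(j)$. By~(R), the chosen words are thus loops of level~$n_k$ for all large~$k$. Hence $Q_{n_k}\to0$.

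Each word of $\cL^{(n)}$ is a concatenation of at most $d$ loops and at most $d$ letters: cut it after the last occurrence of its first letter, and continue with the remainder, in which this letter is absent. So $\varepsilon_n\le d\,\delta_n+d\max_j\|Q_n\be_j\|$, and $\varepsilon_{n_k}\to0$. Finally, $(\varepsilon_n)$ is non-increasing because $\sigma_n(\cL^{(n+1)})\subset\cL^{(n)}$.
\end{proof}

\section{Set equations and the measure of Rauzy fractals}\label{s:measure}

This section contains the core of the proof. We compare the Rauzy fractals of different levels, compute their measures, and deduce that $\varphi$ is almost everywhere injective on each cylinder~$[i]$.

\subsection{Set equations}
The subtiles of level $n$ are the non-empty compact sets
\[
\cR_n(i)=\overline{\{\pi_n\bl(p):\ pi\preceq\omega^{(n)}\}}\subset\one^\bot,
\]
and $\cR_n$ denotes their union. By the definition of $\varepsilon_n$,
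\begin{equation}\label{e:small}
\|Q_n\ba\|\le\varepsilon_n\quad(\ba\in\cR_n),\qquad\|Q_n\by\|\le d\,\varepsilon_n\|\by\|\quad(\by\in\RR^d).
\end{equation}

We have $\cR_0(i)=\varphi[i]=\cR(i)$. The first equality follows from \eqref{e:cob} and the density of the orbit of~$\omega$. For the second, it suffices by~\eqref{e:cob} that $\varphi$ vanish at every limit word. Such a word lies in $\sigma_{[0,n)}(X_n)$ for all~$n$, and $\|\varphi\|\le\varepsilon_n$ on this set because the orbit of $\omega^{(n)}$ is dense in~$X_n$.

Let $n\le n'$. The prefixes of $\omega^{(n)}$ ending with~$i$ are the words $\sigma_{[n,n')}(q)\,pi$ with $j\in\cA$, $qj\preceq\omega^{(n')}$, and $pi\preceq\sigma_{[n,n')}(j)$. As $\pi_nM_{[n,n')}\pi_{n'}=\pi_nM_{[n,n')}$, taking closures gives
\begin{equation}\label{e:set}
\cR_n(i)=\bigcup_{(p,j):\ pi\preceq\sigma_{[n,n')}(j)}\pi_n\big(\bl(p)+M_{[n,n')}\cR_{n'}(j)\big).
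\end{equation}
In particular, $\cR(i)$ is the union of its \emph{pieces of level~$n$}:
\begin{equation}\label{e:set0}
\cR(i)=\bigcup_{(p,j):\ pi\preceq\sigma_{[0,n)}(j)}\big(\pi\,\bl(p)+Q_n\cR_n(j)\big).
\end{equation}
More precisely, for all $\xi\in X$ and $n\in\NN$, there are letters $j,j'$ and a factorization $\sigma_{[0,n)}(j)=ps$ with $s$ non-empty such that
\begin{equation}\label{e:address}
s\,\sigma_{[0,n)}(j')\preceq\xi\qquad\text{and}\qquad\varphi(\xi)\in\pi\,\bl(p)+Q_n\cR_n(j).
\end{equation}
Indeed, for fixed~$n$ the set of such $\xi$ is closed and contains the orbit of~$\omega$.

\subsection{Measure of the subtiles}
We first bound the subtiles of level $n_k$ from outside.

\begin{lemma}\label{l:semi}
We have $\bu_{n_k}\to\bu$, and each neighborhood of $\cR(i)$ contains $\cR_{n_k}(i)$ for all large~$k$. Consequently,
\begin{equation}\label{e:semi}
\limsup_{k\to\infty}\lambda(\cR_{n_k}(i))\le\lambda(\cR(i))\qquad\text{and}\qquad\limsup_{k\to\infty}\lambda(\cR_{n_k})\le\lambda(\cR).
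\end{equation}
\end{lemma}

\begin{proof}
Write $n=n_k$, $\ell=\ell_k$, and $M=M_{[0,\ell)}=M_{[n,n+\ell)}$, and let $L$ be the largest column sum of~$M$. By~(P), all column sums are at least $L/C$. As $\bu_{n+\ell}$ is a probability vector,
\[
\|\bu_n-\bu\|=\|\pi\bu_n\|=\frac{\|Q_\ell\,\bu_{n+\ell}\|}{\langle\one,M\bu_{n+\ell}\rangle}\le\frac{C\varepsilon_\ell}{L}.
\]
By \eqref{e:set}, (R), (C), and Lemma~\ref{l:freq}, each point of $\cR_n(i)$ has the form $\pi_n\bx$, where $\bx=\bl(p)+M\by$, $pi\preceq\sigma_{[0,\ell)}(j)$ for some~$j$, and $\|\by\|\le C$. Then $|\langle\one,\bx\rangle|\le(1+dC)L$, and so
\[
\|\pi_n\bx-\pi\,\bl(p)\|\le|\langle\one,\bx\rangle|\,\|\bu_n-\bu\|+\|Q_\ell\,\by\|\le(1+dC)\,C\varepsilon_\ell+dC\varepsilon_\ell.
\]
By \eqref{e:set0} and \eqref{e:small}, the point $\pi\,\bl(p)$ is within $\varepsilon_\ell$ of~$\cR(i)$. Since $\varepsilon_{\ell_k}\to0$, this proves the first two claims. They imply~\eqref{e:semi}, because the measure of the $\varepsilon$-neighborhood of a compact set tends to the measure of the set as $\varepsilon\to0$.
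\end{proof}

The following maximum principle replaces the Perron--Frobenius theorem in Host's argument.

\begin{proposition}\label{p:volume}
There is a real number $m$ such that $\lambda(\cR_n(i))=m\,u_n(i)$ for all $i\in\cA$, both for $n=0$ and for all large~$n$. For large~$n$, the union in~\eqref{e:set0} is disjoint in measure.
\end{proposition}

\begin{proof}
Put $a_n(i)=\lambda(\cR_n(i))/u_n(i)$ and $m=\max_ia_0(i)$. Apply $Q_n$ to~\eqref{e:set} and take measures. By~\eqref{e:jac},
\begin{equation}\label{e:mean}
\kappa_nu_n(i)\,a_n(i)\le\sum_{j\in\cA}|\sigma_{[n,n')}(j)|_i\ \kappa_{n'}u_{n'}(j)\,a_{n'}(j)\qquad(n\le n').
\end{equation}
Since $\kappa_n\bu_n=M_{[n,n')}\,\kappa_{n'}\bu_{n'}$, this says that $a_n(i)$ is at most a weighted mean of the numbers $a_{n'}(j)$. Hence $\max_ia_n(i)$ is non-decreasing in~$n$. On the other hand, Lemma~\ref{l:semi} gives
\begin{equation}\label{e:back}
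\limsup_{k\to\infty}a_{n_k}(i)\le a_0(i)\le m\qquad(i\in\cA).
\end{equation}
So $\max_ia_n(i)=m$ for all~$n$.

Let $n$ be so large that $M_{[0,n)}$ is positive. Then $m=\max_ia_0(i)$ is at most a mean, with positive weights, of the numbers $a_n(j)\le m$. Thus $a_n(j)=m$ for all~$j$. Now \eqref{e:back} gives $a_0(i)=m$ for all~$i$. In particular, \eqref{e:mean} is an equality between the levels $0$ and~$n$, so the measures of the pieces in~\eqref{e:set0} add up to the measure of their union.
\end{proof}

\subsection{Injectivity of the representation map}\label{s:inj}
The vectors $\pi\be_i=\be_i-\bu$ are congruent modulo~$\Lambda$. Let $T$ be the translation of $\one^\bot/\Lambda$ by their common class. In the basis $(\be_1-\be_i)_{i\ge2}$ of~$\Lambda$, the vector $\pi\be_1$ has coordinates $u_0(2),\dots,u_0(d)$, and these numbers together with~$1$ are rationally independent by Lemma~\ref{l:contraction}. By the Kronecker--Weyl theorem, $T$ is minimal and uniquely ergodic.

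Let $\overline\varphi$ be $\varphi$ modulo~$\Lambda$. By~\eqref{e:cob}, we have $\overline\varphi\circ\Sigma=T\circ\overline\varphi$. So $\overline\varphi$ is onto and sends $\mu$ to the Haar measure. In particular, $\cC_\one$ covers~$\one^\bot$, and $m=\sum_i\lambda(\cR(i))\ge1$.

\begin{proposition}\label{p:inj}
We have $\lambda(\varphi[w])=m\,\mu[w]$ for each non-empty word~$w$. For each $i\in\cA$, almost every point of $\cR(i)$ has exactly one preimage in~$[i]$, and $\varphi:([i],m\mu)\to(\cR(i),\lambda)$ is an isomorphism of measure spaces.
\end{proposition}

\begin{proof}
If $\xi\in[w]$ in~\eqref{e:address}, then $w\preceq s$ or $|s|<|w|$. For each~$j$, this leaves at most $|\sigma_{[0,n)}(j)|_w+|w|$ factorizations. For large~$n$, each of them gives a piece of measure $m\kappa_nu_n(j)$. Hence $\lambda(\varphi[w])\le m\,(f_n(w)+\kappa_n|w|)$, and Lemma~\ref{l:ue} yields $\lambda(\varphi[w])\le m\,\mu[w]$.

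Let $w$ run through the words of a given length that begin with~$i$. The compact sets $\varphi[w]$ cover~$\cR(i)$, and the bounds $m\,\mu[w]$ add up to $m\,\mu[i]=\lambda(\cR(i))$. So all bounds are attained and all overlaps are null. Remove from $\cR(i)$ the overlaps for all lengths. Each remaining point $\by$ has a unique preimage $\psi(\by)$ in~$[i]$. As $\psi^{-1}[w]$ is $\varphi[w]$ minus the removed set, the inverse map $\psi$ is measurable and sends $\lambda$ to the restriction of $m\mu$ to~$[i]$.
\end{proof}

\section{Tilings and coincidences}\label{s:tilings}

We now read off the geometric assertions from the results of Section~\ref{s:measure}.

\subsection{Multiple tiling, boundary, and interior}
Let $N(\bz)$ be the number of pairs $[\bx,i]\in\Lambda\times\cA$ with $\bz\in\bx+\cR(i)$. Distinct pairs give distinct tiles, since the subtiles are compact and their measures $m\,u_0(i)$ are distinct by Lemma~\ref{l:contraction}. The function $N$ is bounded and $\Lambda$-periodic, and its integral over the torus is $\sum_i\lambda(\cR(i))=m$.

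\begin{proposition}\label{p:tiling}
We have $N=m$ almost everywhere and $N\ge m$ everywhere. Each $\cR(i)$ has null boundary and is the closure of its interior. Thus $\cC_\one$ is a multiple tiling of degree~$m$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:inj}, the fiber $\overline\varphi^{-1}(\bz)$ has exactly $N(\bz)$ elements for almost all~$\bz$. By minimality, $\Sigma$ is onto, so it maps the fiber over~$\bz$ onto the fiber over~$T\bz$. Hence $N\circ T\le N$ almost everywhere. As $T$ is ergodic, $N$ is almost everywhere constant, and so equal to~$m$. The tiles are closed and form a locally finite family, so the dense set $\{N\ge m\}$ is closed. Thus $N\ge m$ everywhere.

Suppose that $N(\bz)=m$. Some neighborhood of $\bz$ meets only the $m$ tiles that contain~$\bz$. Each of its points is covered at least $m$ times, so it is contained in all of these tiles (cf.\ \cite[Lemma~6.3]{BST19}). Thus $\bz$ lies on the boundary of no tile, and $\partial\cR(i)$ is contained in the null set $\{N>m\}$.

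Finally, let $\xi\in[i]$. Each neighborhood of $\varphi(\xi)$ contains $\varphi[w]$ for a long prefix $w$ of~$\xi$. This subset of $\cR(i)$ has measure $m\,\mu[w]$, which is positive by minimality. So it meets the interior of~$\cR(i)$.
\end{proof}

\subsection{Strong coincidence}
Here we use semicontinuity a second time.

\begin{proposition}\label{p:strong}
Under the strong coincidence condition, the subtiles $\cR(i)$ are pairwise disjoint in measure.
\end{proposition}

\begin{proof}
If the condition holds for~$\ell$, then it holds for each $n\ge\ell$, because every word $\sigma_{[0,n)}(j)$ begins with some $\sigma_{[0,\ell)}(j')$. So, for $j_1\ne j_2$, some subtile has two pieces $\pi\,\bl(p_1)+Q_n\cR_n(j_1)$ and $\pi\,\bl(p_2)+Q_n\cR_n(j_2)$ with $\bl(p_1)=\bl(p_2)$. For large~$n$, Proposition~\ref{p:volume} and \eqref{e:jac} show that $\cR_n(j_1)\cap\cR_n(j_2)$ is null. Hence $\lambda(\cR_n)=m$ for large~$n$, and \eqref{e:semi} gives $\lambda(\cR)\ge m=\sum_i\lambda(\cR(i))$.
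\end{proof}

\subsection{Geometric coincidence}
Let $[\by,j]\in\Gamma_n$. There is exactly one way to write $M_{[0,n)}\by=\bx+\bl(p)$ with $\bx\in\Lambda$ and $p$ a proper prefix of $\sigma_{[0,n)}(j)$, since $|p|$ must be $\langle\one,M_{[0,n)}\by\rangle$. By unimodularity, every such triple $(\bx,p,j)$ arises. So the sets $E_1^*(\sigma_{[0,n)})[\bx,i]$ with $[\bx,i]\in\Lambda\times\cA$ partition~$\Gamma_n$, and \eqref{e:set0} becomes
\begin{equation}\label{e:dual}
\bx+\cR(i)=\bigcup_{[\by,j]\in E_1^*(\sigma_{[0,n)})[\bx,i]}Q_n\big(\by+\cR_n(j)\big).
\end{equation}

\begin{lemma}\label{l:local}
There is $r>0$ with the following property. If $n=n_k$ for some~$k$, $[\by,j]\in\Gamma_n$, and $\bz\in Q_n(\by+\cR_n(j))$, then $\|\by-M_{[0,n)}^{-1}\bz\|\le r$.
\end{lemma}

\begin{proof}
Since $Q_nM_{[0,n)}^{-1}\bz=\bz$ and $\ker Q_n=\RR\bu_n$, we have $\by-M_{[0,n)}^{-1}\bz=t\,\bu_n-\ba$ with $t\in\RR$ and $\ba\in\cR_n(j)$. Take the scalar product with the positive vector $\bw=\tr{M_{[0,n)}}\,\one$. It is orthogonal to $M_{[0,n)}^{-1}\bz$, and $0\le\langle\bw,\by\rangle<\|\bw\|$. Therefore
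\[
|t|\,\|\bw\|\min_iu_n(i)\le|t|\,\langle\bw,\bu_n\rangle=|\langle\bw,\by+\ba\rangle|\le(1+d\,\|\ba\|)\,\|\bw\|.
\]
By Lemma~\ref{l:semi}, $\|\ba\|$ and $1/\min_iu_n(i)$ are bounded independently of~$k$. Hence so is~$|t|$.
\end{proof}

\begin{proposition}\label{p:gcc}
We have $m=1$ if and only if the geometric coincidence condition holds.
\end{proposition}

\begin{proof}
Let $m=1$, and choose $\bz\in\cR(1)$ with $N(\bz)=1$. Some neighborhood $U$ of~$\bz$ meets no tile other than~$\cR(1)$. Let $\rho>0$ and $\bz_n=M_{[0,n)}^{-1}\bz$. For all $[\by,j]\in\Gamma_n$ with $\|\by-\bz_n\|\le\rho$, the set $Q_n(\by+\cR_n(j))$ lies within $(d\rho+1)\varepsilon_n$ of~$\bz$, by~\eqref{e:small}. For large~$n$ it thus lies in~$U$, and \eqref{e:dual} forces $[\by,j]\in E_1^*(\sigma_{[0,n)})[\zero,1]$. This is~\eqref{e:gcc}.

Conversely, take \eqref{e:gcc} with $\rho=r$ and a large $n=n_k$, and put $\bz=M_{[0,n)}\bz_n$. Let $\bx+\cR(i)$ be a tile containing~$\bz$. By \eqref{e:dual} and Lemma~\ref{l:local}, the set $E_1^*(\sigma_{[0,n)})[\bx,i]$ contains some $[\by,j]$ with $\|\by-\bz_n\|\le r$. This element also lies in $E_1^*(\sigma_{[0,n)})[\zero,i_n]$, so $[\bx,i]=[\zero,i_n]$. Hence $1\le m\le N(\bz)\le1$.
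\end{proof}

\section{Dynamical properties of $S$-adic shifts}

We show that the factor map is finite-to-one at every point, and then we collect the results.

\subsection{Fibers of the factor map}
We have seen that almost every fiber of $\overline\varphi$ has $m$ elements. The remaining fibers are controlled by Lemma~\ref{l:local}.

\begin{lemma}\label{l:fiber}
Every fiber of $\overline\varphi$ has at most $d^2(2r+1)^d$ elements.
\end{lemma}

\begin{proof}
Let $\bz\in\one^\bot$, and let $F$ be a finite set of words $\xi\in X$ with $\bz-\varphi(\xi)\in\Lambda$. Take $n=n_k$ so large that the words of~$F$ are distinguished by their first $\min_j|\sigma_{[0,n)}(j)|$ letters. For $\xi\in F$, choose $p,j,j'$ as in~\eqref{e:address}, and put $\by=M_{[0,n)}^{-1}(\bz-\varphi(\xi)+\bl(p))$. Then $[\by,j]\in\Gamma_n$ and $\bz\in Q_n(\by+\cR_n(j))$, so Lemma~\ref{l:local} leaves at most $(2r+1)^d$ values for~$\by$. The triple $(\by,j,j')$ determines $p$, hence the prefix $s\,\sigma_{[0,n)}(j')$ of~$\xi$, and hence~$\xi$.
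\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proofmain}
By Lemma~\ref{l:conditions}, it suffices to argue under the standing assumptions. Assertion~(i) was proved in Section~\ref{s:freq}. Proposition~\ref{p:tiling} gives~(ii) and the multiple tiling in~(iii). The map $\overline\varphi$ is a factor map onto~$T$ by Section~\ref{s:inj}, and its fibers are finite by Lemma~\ref{l:fiber}. Composing it with a non-trivial character gives a non-constant eigenfunction, which completes~(iii). Assertion~(v) is Proposition~\ref{p:gcc}.

Suppose that the subtiles are pairwise disjoint in measure. By Proposition~\ref{p:inj}, the map $\varphi:(X,\mu)\to(\cR,\lambda/m)$ is then an isomorphism. By~\eqref{e:cob}, it conjugates $\Sigma$ to the almost everywhere defined map
\[
E:\cR\to\cR,\qquad\by\mapsto\by+\pi\,\be_i\quad(\by\in\cR(i)).
\]
The sets $\cR(i)+\pi\be_i=\varphi(\Sigma[i])$ cover~$\cR$, and their measures add up to $\lambda(\cR)$. So $E$ is almost everywhere bijective, that is, an exchange of domains. With Proposition~\ref{p:strong}, this proves~(iv).

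Let now $\cC_\one$ be a tiling. The preceding paragraph applies with $m=1$, and reduction modulo~$\Lambda$ is an isomorphism from $\cR$ to the torus that conjugates $E$ to~$T$. This proves~(vi). For every $\xi\in X$, the point $T^n\overline\varphi(\xi)$ is represented by $\varphi(\Sigma^n\xi)\in\cR(\xi_n)$, which gives~(vii). For almost every~$\bz$, we have $N(T^n\bz)=1$ for all $n\in\NN$. Choose $\xi\in\overline\varphi^{-1}(\bz)$. Then $T^n\bz$ lies in $\cR(i)$ modulo~$\Lambda$ exactly when $\xi_n=i$. By Lemma~\ref{l:freq}, the number of such $n<t$ differs from $t\,u_0(i)=t\,\lambda(\cR(i))$ by at most a constant independent of $\bz$ and~$t$. This proves~(viii). \qed

\subsection{Proof of Theorem~\ref{t:metric}}
We check the standing assumptions for almost every walk, by a recurrence argument like the one in~\cite{BST19}. As there, we quote \cite[Theorem~6.4]{BD14}: under the hypotheses of Theorem~\ref{t:metric}, the set $E_{G,C}$ of walks with $C$-balanced language satisfies $\nu(E_{G,C})\to1$ as $C\to\infty$.

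Let $Z$ be a non-empty cylinder of length~$h$ with positive incidence matrix~$B$. Choose $C$ larger than the entries of~$B$ and such that $\nu(Z\cap\Sigma^{-h}E_{G,C})>0$. By ergodicity, almost every walk visits this set at infinitely many times $\ell_k-h$. This gives~(P), as in Lemma~\ref{l:conditions}.

There are countably many non-empty cylinders, since each has positive measure. By Poincar\'e's recurrence theorem, almost every walk therefore returns infinitely often to each set $Z'\cap\Sigma^{-\ell}E_{G,C}$ that contains it, where $Z'$ is a cylinder of length~$\ell$. Taking $\ell=\ell_k$ and a return time $n_k\ge k$, we get (R) and~(C).

By Oseledets' theorem, for almost every walk and all $\bx\ne\zero$, the sequence $\frac1n\log\|\tr{M_{[0,n)}}\,\bx\|$ converges to one of the Lyapunov exponents. For $\bx\in\ZZ^d\setminus\{\zero\}$ its terms are non-negative, so the limit is $\theta_1>0$. This gives~(I), and Section~\ref{s:proofmain} applies. \qed

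\end{document}
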